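\documentclass[3p]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}
\begin{frontmatter}
\title{Global Entropy Solutions for Shallow Water Flow over Discontinuous Topography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove global existence for the shallow water equations with arbitrary bounded data over an arbitrary bottom of bounded variation. The bottom may have infinitely many steps, and the flow may be resonant or dry. The solutions are limits of the well-balanced Godunov scheme based on exact Riemann solutions. We regard the discrete bottom as a chain of channels joined at junctions, and we use entropy flux inequalities at these junctions to obtain a bound which is uniform in time and in the mesh size. Compensated compactness then gives strong convergence of a subsequence, for every choice among the non-unique Riemann solutions. The limit satisfies the energy inequality, and at each step its entropy flux traces are controlled by an average of stationary waves. For subcritical traces we give explicit conditions under which these inequalities imply Bernoulli's law.
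\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:Introduction}
This paper is about shallow water flow in a channel whose bottom $b$ has steps. The momentum equation contains the product of the depth $h$ with $\partial_x b$, which is then a measure. If $b$ is added to the unknowns, one obtains a non-conservative system which loses strict hyperbolicity at dry states and at critical states. The second degeneracy is called resonance, and it occurs in common situations such as a waterfall or a choked flow. We will prove that the Cauchy problem has a global solution for all bounded data and all $b\in BV(\R)$.\medskip

For small total variation and away from resonance, balance laws with concentrated sources can be treated by the Glimm scheme or by front tracking. See Liu \cite{Liu}, Amadori, Gosse and Guerra \cite{AGG}, and Guerra, Marcellini and Schleper \cite{GMS}. In the resonant case, Isaacson and Temple \cite{IT} solved the Cauchy problem for a scalar balance law. For the shallow water equations, the Riemann problem at a step is well understood \cite{AB,GL,LT07,HW} and can have several solutions. Interactions of elementary waves were studied in \cite{ZSZ}, and Seguin \cite{Seguin} proved stability of the lake at rest over discontinuous bottoms. Large data can be handled by compensated compactness \cite{DiPerna,LPS} if the source term is a function. We refer to Ding, Chen and Luo \cite{DCL}, and to Tsuge \cite{Tsuge} and Cao, Huang and Yuan \cite{CHY}, who use invariant regions depending on $x$ for nozzle flows. To our knowledge, no general existence theorem is available over a discontinuous bottom for large data or in the resonant regime.

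The situation is similar for numerical methods. The well-balanced Godunov scheme of Greenberg and LeRoux \cite{GLR} replaces $b$ by a staircase and solves the resulting Riemann problems exactly. It was adapted to shallow water flow in \cite{CLS,LT11}, where its convergence was tested numerically. The closest convergence theorem we know is due to Bouchut and Lh\'ebrard \cite{BL}. It concerns a different scheme, requires $b\in W^{1,1}_{\mathrm{loc}}$, and assumes bounds on the numerical solution. Over steps, non-conservative schemes can converge to limits with wrong jump conditions \cite{CLMP,SX}.\medskip

Our approach is taken from the work of Holle \cite{Holle} on gas networks, which builds on Berthelin and Bouchut \cite{BB}. There, the invariant domain of each pipeline is described by the vanishing of an entropy. An inequality between the fluxes of these entropies at the junction gives $L^\infty$-bounds, and inequalities for entropy flux traces define the coupling condition in the limit.

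We apply this idea to the staircase. Each stair is a channel and each step is a junction. In \cite{Holle} the flux inequality at the junction is an assumption on the coupling. Here the coupling is prescribed, and the number of junctions tends to infinity. We show that the inequality holds if the invariant domain is shifted from one channel to the next by an amount proportional to the height of the step. The proof uses that the discharge has one sign across a step, which allows us to estimate the two Riemann invariants one after the other. Nothing in this argument degenerates at critical or dry states, and the total shift is controlled by $\TV(b)$.\medskip

At a step, the approximate solutions may form boundary layers and oscillate in time. As in the theory of boundary conditions \cite{DL,KSX,JL}, we therefore obtain the step condition in an averaged form. It always implies conservation of mass, dissipation of energy and two-sided bounds on the force. We also prove that, for subcritical traces and under explicit conditions, no averaging takes place and the head is conserved. We do not prove uniqueness, and we do not exclude averaging in the other regimes.\medskip

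The main results are stated in Section \ref{sec:MainResults}. Section \ref{sec:Basic} collects properties of entropies and stationary waves. In Section \ref{sec:Riemann} we solve the Riemann problem, and in Section \ref{sec:Maximum} we prove the maximum principle. The limit is taken in Section \ref{sec:Limit}. Section \ref{sec:Bernoulli} is devoted to Bernoulli's law, and Section \ref{sec:Outlook} contains an extension and open questions.\medskip

We close with some notation. The bottom $b$ is right-continuous, $Db$ is its derivative, $\TV(b)=|Db|(\R)$ and $[b](x)=b(x)-b(x-)$. We write $\langle\nu,f\rangle$ for the integral of $f$ with respect to $\nu$. Unless stated otherwise, $S\colon\R\to\R$ is convex and of class $C^1$. By reflection we mean the symmetry $(x,u)\mapsto(-x,-u)$.

\section{Main Results}
\label{sec:MainResults}
We consider the system
\begin{equation}\label{eq:SW}
\begin{cases}
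\partial_t h+\partial_x q=0,\\
\partial_t q+\partial_x P=-gh\,\partial_x b,
\end{cases}
\qquad q=hu,\quad P=hu^2+\frac{gh^2}{2},
\end{equation}
for $t>0$, $x\in\R$, with $g>0$ and $b\in BV(\R)$. The state $U=(h,q)$ lies in $D=\{h>0\}\cup\{(0,0)\}$, and we put $u=0$ if $h=0$. The flux is $F=(q,P)$. The eigenvalues, the Riemann invariants and the head are
\[
\lambda_{1,2}=u\mp\sqrt{gh},\qquad \omega_{1,2}=u\mp2\sqrt{gh},\qquad e=\frac{u^2}{2}+gh .
\]
A wet state is subcritical, critical or supercritical if $|u|$ is smaller than, equal to or larger than $\sqrt{gh}$. For $Z,W>0$ we set
\[
K(Z,W)=\{U\in D;\ -Z\le\omega_1,\ \omega_2\le W\}.
\]
The initial data $U^0$ are measurable, and we fix $M>0$ such that
\begin{equation}\label{eq:M}
|u^0|+2\sqrt{gh^0}\le M\quad\text{a.e.},\qquad 4g\TV(b)\le M^2 .
\end{equation}
We write $K=K(2M,2M)$. For continuous $S$, the weak entropy pairs \cite{LPT} are
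\[
\eta_S(U)=\int_\R\chi(U,v)S(v)\dd v,\quad G_S(U)=\int_\R\frac{u+v}{2}\chi(U,v)S(v)\dd v,\quad
\chi(U,v)=\frac{\big(4gh-(v-u)^2\big)_+^{1/2}}{2\pi g}.
\]
The choices $S=1$ and $S=v$ give the pairs $(h,q)$ and $(q,P)$. The choice $S=v^2/2$ gives the energy $\eta=hu^2/2+gh^2/2$ and its flux $G=qe$. We denote by $R(x/t;U,U')$ the classical solution of the Riemann problem over a flat bottom.

\begin{definition}\label{def:wave}
A \emph{stationary wave} of height $\delta\in\R$ is a Borel map $V\colon[0,1]\to D$ with bounded Riemann invariants such that
\begin{equation}\label{eq:wave}
G_S(V(s))-G_S(V(r))\le-g\delta\int_r^s\eta_{S'}(V(\tau))\dd\tau
\end{equation}
for all $0\le r<s\le1$ and all $S$. It \emph{solves the Riemann problem} $(U_l,U_r,\delta)$ if
\[
R(\xi;U_l,V(0))=V(0)\ \text{ for }\xi>0,\qquad R(\xi;V(1),U_r)=V(1)\ \text{ for }\xi<0 .
\]
\end{definition}
Thus a stationary wave is a steady entropy solution on a ramp which replaces the step, in the spirit of \cite{DLM,LTz}. Lemma \ref{lem:waves} shows that these are the usual waves: Bernoulli arcs with at most one standing hydraulic jump, and lakes at rest.

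Let $x_i=i\Delta x$, $t_n=n\Delta t$ and $\delta_{i+1/2}=b(x_{i+1})-b(x_i)$, with a fixed ratio $\sigma=\Delta t/\Delta x$. Let $U_i^0$ be the mean of $U^0$ over $[x_{i-1/2},x_{i+1/2})$. The well-balanced Godunov scheme is
\begin{equation}\label{eq:scheme}
U_i^{n+1}=U_i^n-\sigma\big(F(V^n_{i+1/2}(0))-F(V^n_{i-1/2}(1))\big),
\end{equation}
where $V^n_{i+1/2}$ is any solution of the Riemann problem $(U_i^n,U_{i+1}^n,\delta_{i+1/2})$. We set $U_\Delta=U_i^n$ on $[t_n,t_{n+1})\times[x_{i-1/2},x_{i+1/2})$.

\begin{theorem}\label{thm:bound}
Every Riemann problem has a solution. If \eqref{eq:M} holds and $4M\sigma<1$, then the scheme \eqref{eq:scheme} is defined for all $n$. For every choice of the Riemann solutions, $U_i^n$ and $V^n_{i+1/2}(s)$ satisfy
\begin{equation}\label{eq:bound}
h\ge0,\qquad |u|+2\sqrt{gh}\le M+\frac{4g\TV(b)}{M}\le 2M .
\end{equation}
\end{theorem}

Let $\mathcal W$ be the set of pairs $(\delta,V)$, where $|\delta|\le\TV(b)$ and $V$ is a stationary wave of height $\delta$ with values in $K$. It is a compact metric space, see Lemma \ref{lem:waves}.

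\begin{definition}\label{def:solution}
A measurable function $U\colon(0,\infty)\times\R\to K$ is an \emph{entropy solution} if there is a measurable family of probability measures $\nu_{t,x}$ on $\mathcal W$, defined $\mathrm dt\otimes(\mathrm dx+|Db|)$-a.e., with the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item $\nu_{t,x}$ is concentrated on waves of height $[b](x)$. For Lebesgue-a.e. $(t,x)$ it is the Dirac mass at the constant wave $U(t,x)$.
\item For all $S$ and all $0\le\varphi\in C_c^1([0,\infty)\times\R)$,
\begin{multline*}
\iint\big(\eta_S(U)\partial_t\varphi+G_S(U)\partial_x\varphi\big)\dd x\dd t+\int\eta_S(U^0)\varphi(0,x)\dd x\\
\ge g\iint\varphi\,\Big\langle\nu_{t,x},\int_0^1\eta_{S'}(V(s))\dd s\Big\rangle\dd t\,Db(\mathrm dx).
\end{multline*}
\item For $|Db|$-a.e. $x$, all $S$ and a.e. $t$, the weak traces of $G_S(U)$ satisfy
\[
\overline{G_S}(t,x-)\ge\langle\nu_{t,x},G_S(V(0))\rangle,\qquad
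\overline{G_S}(t,x+)\le\langle\nu_{t,x},G_S(V(1))\rangle .
\]
\end{enumerate}
\end{definition}
The weak traces exist by (E2), see Section \ref{sec:StepLimit}. For affine $S$ the inequalities are equalities, so (E2) contains both equations in \eqref{eq:SW}. On every open set where $b$ is absolutely continuous, (E1) and (E2) are the usual definition of an entropy solution.

\begin{theorem}\label{thm:existence}
Let \eqref{eq:M} hold and let $4M\sigma<1$. For every choice of the Riemann solutions, every sequence $\Delta x\to0$ has a subsequence along which $U_\Delta$ converges a.e. to an entropy solution $U$. This solution satisfies \eqref{eq:bound} and the energy inequality
\begin{equation}\label{eq:energy}
\partial_t\big(\eta(U)+gbh\big)+\partial_x\big(G(U)+gbq\big)\le0\qquad\text{in }\mathcal D'((0,\infty)\times\R).
\end{equation}
\end{theorem}

In the next two statements the lower side of the step is on the left. The other case follows by reflection.

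\begin{corollary}\label{cor:jump}
Let $U$ be an entropy solution and let $\delta=[b](x)>0$. For a.e. $t$, the weak traces at $x\pm$ satisfy
\[
\overline q_+=\overline q_-,\qquad \overline G_++g\delta\,\overline q_+\le\overline G_-,\qquad
0\le\sqrt{2\overline P_-/g}-\sqrt{2\overline P_+/g}\le\delta .
\]
\end{corollary}

If $U$ has one-sided traces $U_\pm$, for example if it is piecewise continuous or of locally bounded variation, then (E3) takes the form
\begin{equation}\label{eq:traces}
G_S(U_-)\ge\langle\nu,G_S(V(0))\rangle,\qquad G_S(U_+)\le\langle\nu,G_S(V(1))\rangle\qquad\text{for all }S.
\end{equation}

\begin{theorem}\label{thm:Bernoulli}
Let $\nu$ be a probability measure on $\mathcal W$ concentrated on waves of height $\delta\ge0$, and let $U_\pm$ be subcritical states satisfying \eqref{eq:traces}. Put $W=\omega_2(U_-)$ and $Z=-\omega_1(U_+)$. Assume that
\[
\text{\emph{(a)}}\quad q(U_-)>0\ \text{ and }\ W\le3Z,\qquad\text{or}\qquad\text{\emph{(b)}}\quad W^4<54\,g\,P(U_+).
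\]
Then $\nu$ is the Dirac mass at a subcritical wave joining $U_-$ to $U_+$, and
\[
q(U_-)=q(U_+),\qquad e(U_-)=e(U_+)+g\delta .
\]
\end{theorem}

\begin{remark}
For slow flows, (a) allows the depth on the upper side to be as small as about one ninth of the depth on the lower side. Condition (b) covers both flow directions and requires a ratio above roughly $0.77$. For $\delta=0$ we have $U_-=U_+$ and (b) always holds. Hence, on the Cantor part of $Db$, the product $h\,Db$ is formed with the trace of $h$ wherever subcritical traces exist. No smallness is assumed for the solution or for the support of $\nu$.
\end{remark}

\section{Basic Properties of Entropies and Stationary Waves}
\label{sec:Basic}
We first recall some classical facts, see \cite{LPT,LPS,DCL,Dafermos}.

\begin{lemma}\label{lem:classical}
\begin{enumerate}[label=(\roman*)]
\item $K(Z,W)$ is compact and convex. On this set, $G_S$ is continuous, $\eta_S$ is convex and Lipschitz continuous, and $\eta$ is uniformly convex.
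\item Smooth wet solutions of \eqref{eq:SW} satisfy $\partial_t\eta_S+\partial_xG_S=-g\,\partial_xb\,\eta_{S'}$.
\item If $U,U'\in K(Z,W)$, then $R(\cdot;U,U')$ takes values in $K(Z,W)$, and its wave speeds are bounded by $\max(Z,W)$. It satisfies $\partial_t\eta_S+\partial_xG_S\le0$ for all $S$. In particular, this holds for every Lax shock.
\end{enumerate}
\end{lemma}

Since $\chi(U,\cdot)$ is positive exactly on $(\omega_1,\omega_2)$, we have, as in \cite{BB,Holle},
\begin{equation}\label{eq:char}
\omega_2(U)\le W\iff\eta_{(v-W)_+^2}(U)=0,\qquad \omega_1(U)\ge-Z\iff\eta_{(-Z-v)_+^2}(U)=0
\end{equation}
for $Z,W>0$.

Let $V$ solve the Riemann problem $(U_l,U_r,\delta)$, and let $\lambda$ bound the Riemann invariants of $U_l$, $U_r$, $V(0)$, $V(1)$ in modulus. The means of $R(\cdot;U_l,V(0))$ over $(-\lambda,0)$ and of $R(\cdot;V(1),U_r)$ over $(0,\lambda)$ are
\begin{equation}\label{eq:means}
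\overline U_l=U_l-\frac{F(V(0))-F(U_l)}{\lambda},\qquad \overline U_r=U_r+\frac{F(V(1))-F(U_r)}{\lambda}.
\end{equation}
Integrating the entropy inequality and using Jensen's inequality, as in \cite{HLL}, gives
\begin{equation}\label{eq:half}
\begin{split}
\lambda\big(\eta_S(\overline U_l)-\eta_S(U_l)\big)&\le G_S(U_l)-G_S(V(0)),\\
\lambda\big(\eta_S(\overline U_r)-\eta_S(U_r)\big)&\le G_S(V(1))-G_S(U_r).
\end{split}
\end{equation}

For fixed $q\neq0$, both $P$ and $e$ decrease in $h$ up to the critical depth $h_c(q)=(q^2/g)^{1/3}$ and increase afterwards. We call their minima $P_c(q)$ and $e_c(q)$. We refer to $h\le h_c$ and $h\ge h_c$ as the supercritical and the subcritical branch. Two depths $h_1<h_c<h_2$ with the same $P$ are called conjugate. They form a standing Lax shock if the flow passes from $h_1$ to $h_2$, and
\begin{equation}\label{eq:loss}
e(h_1,q)-e(h_2,q)=\frac{g(h_2-h_1)^3}{4h_1h_2}>0 .
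\end{equation}
For $q=0$ we put $h_c=P_c=e_c=0$, so there is only the subcritical branch. It follows that $(q,P,G)$ determines the state. Therefore
\begin{equation}\label{eq:homeo}
U\mapsto(q,P,G)\quad\text{is a homeomorphism of $K(Z,W)$ onto its image.}
\end{equation}
We will also use the identity
\begin{equation}\label{eq:dP}
\mathrm dP=u\dd q+h\dd e .
\end{equation}
An \emph{arc} is a continuous path on one branch along which $q\ne0$ and $e+g\delta s$ are constant.

\begin{lemma}\label{lem:waves}
The stationary waves of height $\delta$ are exactly the following paths:
\begin{enumerate}[label=(\roman*)]
\item lakes at rest, with $q=0$ and $h(s)=(\zeta-\delta s)_+$ for some $\zeta\in\R$;
\item single arcs, and pairs of arcs joined by a standing Lax shock, which may be located at an end point.
\end{enumerate}
Moreover, $\mathcal W$ is compact for the distance $|\delta-\tilde\delta|+|V(0)-\tilde V(0)|+|V(1)-\tilde V(1)|+\|V-\tilde V\|_{L^1}$, where we identify waves at distance zero.
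\end{lemma}
\begin{proof}
The listed paths satisfy \eqref{eq:wave} by Lemma \ref{lem:classical}. Conversely, taking $S=\pm1$, $S=\pm v$ and $S=v^2/2$ in \eqref{eq:wave} shows that
\begin{equation}\label{eq:wave3}
q\text{ is constant},\qquad \frac{\mathrm dP}{\mathrm ds}=-g\delta h,\qquad G+g\delta qs\text{ is non-increasing}.
\end{equation}
If $q=0$, then $P=gh^2/2$ is monotone and $h'=-\delta$ where $h>0$. This gives (i).

Let $q\neq0$. By \eqref{eq:wave3} and \eqref{eq:homeo}, $V$ has one-sided limits everywhere. The function $P$ is constant or strictly monotone. So either $V$ is a constant critical state, or $P>P_c(q)$ except possibly at one end point. Where $P>P_c(q)$ the two branches are separated, and $V$ changes the branch at locally finitely many points. By \eqref{eq:loss} and the monotonicity in \eqref{eq:wave3}, each change goes from the supercritical to the subcritical branch in the direction of the flow. Hence there is at most one. On each branch, \eqref{eq:dP} and \eqref{eq:wave3} give $e'=-g\delta$.

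On $\mathcal W$, the functions $(q,P,G)\circ V$ have uniformly bounded variation. By Helly's theorem and \eqref{eq:homeo}, every sequence has a subsequence which converges at every $s$. The limit satisfies \eqref{eq:wave} by dominated convergence.
\end{proof}

Differentiating along the arcs and the wet part of a lake, and using Lemma \ref{lem:classical}(iii) at the shock, we obtain the following variant of \eqref{eq:wave}. If $S_s(v)=S(v-\kappa s)$ with $\kappa\in\R$, then
\begin{equation}\label{eq:shifted}
\frac{\mathrm d}{\mathrm ds}G_{S_s}(V(s))\le-\int_\R\chi(V(s),v)\,S_s'(v)\Big(g\delta+\kappa\,\frac{u(s)+v}{2}\Big)\dd v
\end{equation}
in the integrated sense on every closed subinterval of $[0,1]$.

\section{Solution to the Riemann Problem}
\label{sec:Riemann}
Detailed descriptions of the Riemann solutions can be found in \cite{LT07,LT11,HW}. We give a short existence proof which covers all states in $D$. It uses the analogue of the demand and supply functions from traffic flow.

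We call $U$ \emph{left-admissible} if $R(\xi;U_l,U)=U$ for $\xi>0$. For a wet state $U_l$, let $u=\phi(h)$ be the 1-wave curve through $U_l$, that is,
\[
\phi(h)=u_l-2\big(\sqrt{gh}-\sqrt{gh_l}\big)\ \text{ for }h\le h_l,\qquad
\phi(h)=u_l-(h-h_l)\sqrt{\tfrac g2\big(\tfrac1h+\tfrac1{h_l}\big)}\ \text{ for }h\ge h_l .
\]
The function $\phi$ is decreasing and $Q(h)=h\phi(h)$ is strictly concave. We define a state $U_l^*$ with discharge $q_l^*\ge0$, and a depth $h^*$, as follows.
\begin{itemize}
\item If $\lambda_1(U_l)>0$, then $U_l^*=U_l$ and $h^*$ is the depth conjugate to $h_l$.
\item If $\lambda_1(U_l)\le0<\omega_2(U_l)$, then $U_l^*$ is the state with $\lambda_1=0$ on the rarefaction curve, and $h^*$ is its depth.
\item If $\omega_2(U_l)\le0$, which includes the dry state, then $U_l^*=0$ and $h^*=0$.
\end{itemize}
On $[h^*,\infty)$ the function $Q$ decreases strictly from $q_l^*$ to $-\infty$. Let $d(q)$ be its inverse, with $d=0$ if $U_l$ is dry, and set
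\[
H_l(q)=\max\big(d(q),h_c(q)\big),\qquad q\le q_l^* .
\]
This function is continuous, and $H_l=d$ on $[0,q_l^*]$. The state $(H_l(q_l^*),q_l^*)$ has the same flux as $U_l^*$.

\begin{lemma}\label{lem:admissible}
The following states are left-admissible:
\begin{enumerate}[label=(\roman*)]
\item every $U=(h,q)$ with $q<0$, $h\le h_c(q)$ and $P(U)\ge P(H_l(q),q)$;
\item the state $U_l^*$ and the states $(H_l(q),q)$ with $q\le q_l^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\lambda_2(U)\le0$, the claim is clear unless the 2-wave is a shock. In that case the middle depth $h_m$ is larger than $h$, and the shock speed is $u+\sqrt{gh_m(h_m+h)/(2h)}$. This speed increases with $h_m$ and vanishes at the depth $\tilde h$ conjugate to $h$, where $\tilde h=h$ if $U$ is critical. The assumption gives $\tilde h\ge d(q)$, hence $\phi(\tilde h)\le q/\tilde h$. The increasing 2-wave curve through $U$ has the value $q/\tilde h$ at $\tilde h$. So the two curves meet at $h_m\le\tilde h$, and the speed is non-positive.

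(ii) For $U_l^*$ the claim follows from the definition. If $H_l(q)>d(q)$, then $q<0$ and (i) applies. Otherwise the state is dry and equal to $U_l^*$, or it lies on the 1-wave curve and has $\lambda_1\le0$. A rarefaction to such a state has non-positive speeds. A shock has speed $(Q(h)-Q(h_l))/(h-h_l)$, which is non-positive for $h\ge\max(h_l,h^*)$.
\end{proof}

By reflection we obtain \emph{right-admissible} states, a state $U_r^*$ with discharge $q_r^*\le0$, and a continuous function $H_r$ on $[q_r^*,\infty)$.

\begin{proposition}\label{prop:Riemann}
Every Riemann problem $(U_l,U_r,\delta)$ has a solution.
\end{proposition}
\begin{proof}
For $\delta=0$ we take the constant wave $R(0+;U_l,U_r)$. By reflection we may assume $\delta>0$. For $q\in[q_r^*,q_l^*]$, let $V_q$ be the wave on the subcritical branch with
\[
e(V_q(s))=e(H_r(q),q)+g\delta(1-s).
\]
Its depth $T(q)$ at $s=0$ is continuous in $q$ and larger than $h_c(q)$. If $T(q)=H_l(q)$ for some $q$, then $V_q$ is a solution by Lemma \ref{lem:admissible}. Two cases remain.

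\emph{Case 1: $T<H_l$ on $[q_r^*,q_l^*]$.} Take $q=q_l^*$. Since $H_l(q)>h_c(q)$, the state $U_l^*$ is supercritical and $q>0$. Follow the supercritical arc from $U_l^*$, starting at $s=0$. Initially its momentum flux is larger than that of $V_q$, and the arc can be continued as long as this remains true. If the two fluxes become equal, we switch to $V_q$ by a standing shock. Otherwise the arc reaches $s=1$ with $P>P(H_r(q),q)$, and its end state is right-admissible by the reflection of Lemma \ref{lem:admissible}(i).

\emph{Case 2: $T>H_l$ on $[q_r^*,q_l^*]$.} Take $q=q_r^*$. If $q=0$, then $U_r^*=0$ and $H_l(0)<T(0)=\delta$, so the lake $h=(H_l(0)-\delta s)_+$ is a solution. Let $q<0$, and let $\hat V$ be the supercritical arc with $\hat V(1)=U_r^*$. It exists on $[0,1]$ because its head increases as $s$ decreases. If $P(\hat V(0))\ge P(H_l(q),q)$, then $\hat V$ is a solution by Lemma \ref{lem:admissible}(i). Otherwise follow the subcritical arc from $(H_l(q),q)$, starting at $s=0$, as long as its momentum flux exceeds that of $\hat V$. If this were true up to $s=1$, the final depth would exceed $H_r(q)$, and we would get $H_l(q)>T(q)$. Hence the fluxes become equal, and we switch to $\hat V$ by a standing shock.

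In both cases the flow passes through the shock from the supercritical to the subcritical side.
\end{proof}

\section{Maximum Principle}
\label{sec:Maximum}
The next proposition is the entropy flux inequality at a single junction. It holds for every solution of the Riemann problem.

\begin{proposition}\label{prop:invariance}
Let $\kappa=4g|\delta|/M$. Assume that $W(s)=W_0+\kappa s$ and $Z(s)=Z_0-\kappa s$ lie in $[M,2M]$ for $s\in[0,1]$. Let $U_l\in K(Z(0),W(0))$ and $U_r\in K(Z(1),W(1))$. Then every solution of the Riemann problem $(U_l,U_r,\delta)$ satisfies
\[
V(s)\in K(Z(s),W(s)),\qquad s\in[0,1].
\]
\end{proposition}
\begin{proof}
The statement is invariant under reflection, so we may assume that the discharge of $V$ is non-negative. We set
\[
S_s^+(v)=(v-W(s))_+^2,\qquad S_s^-(v)=(-Z(s)-v)_+^2,\qquad \Phi^\pm(s)=G_{S^\pm_s}(V(s)).
\]
Both families have the form required in \eqref{eq:shifted}. By \eqref{eq:char}, the entropy pair of $S_0^+$ vanishes at $U_l$, and the pair of $S_1^-$ vanishes at $U_r$. Since these entropies are non-negative, \eqref{eq:half} with sufficiently large $\lambda$ gives
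\begin{equation}\label{eq:ends}
\Phi^+(0)\le0\le\Phi^-(1).
\end{equation}

We start with $\omega_2$. If $v>W(s)$, then $(u+v)/2\ge M/2$ because $u\ge0$. Hence the bracket in \eqref{eq:shifted} is non-negative where $(S^+_s)'>0$, and $\Phi^+$ is non-increasing. We obtain
\[
\frac M2\,\eta_{S_s^+}(V(s))\le\Phi^+(s)\le\Phi^+(0)\le0,
\]
and therefore $\omega_2(V(s))\le W(s)\le2M$.

We now use this bound to estimate $\omega_1$. On the support of $\chi(V(s),\cdot)$ we have $v\ge\omega_1=2u-\omega_2$. If in addition $v<-Z(s)$, then
\[
\frac{u+v}{2}\le\frac{3v+\omega_2}{4}\le-\frac M4 .
\]
Hence the bracket in \eqref{eq:shifted} is non-positive where $(S^-_s)'<0$ and $\chi>0$. So $\Phi^-$ is non-increasing as well, and
\[
0\le\Phi^-(1)\le\Phi^-(s)\le-\frac M4\,\eta_{S_s^-}(V(s)).
\]
This gives $\omega_1(V(s))\ge-Z(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The first assertion is Proposition \ref{prop:Riemann}. We assign to the $i$-th cell the domain $K_i=K(Z_i,W_i)$ with
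\[
W_i=M+\frac{4g}{M}\sum_{j<i}|\delta_{j+1/2}|,\qquad Z_i=M+\frac{4g}{M}\sum_{j\ge i}|\delta_{j+1/2}| .
\]
These numbers lie between $M$ and $M+4g\TV(b)/M\le2M$. By convexity, $U_i^0\in K(M,M)\subset K_i$.

Assume that $U_i^n\in K_i$ for all $i$. Proposition \ref{prop:invariance} shows that the waves satisfy \eqref{eq:bound}, and that $V^n_{i+1/2}(0)$ and $V^n_{i-1/2}(1)$ lie in $K_i$. Take $\lambda=2M$ and $\alpha=\lambda\sigma<1/2$. Let $U_i^+$ and $U_i^-$ be the means \eqref{eq:means} which belong to the $i$-th cell and come from the interfaces $i+1/2$ and $i-1/2$. They lie in $K_i$ by Lemma \ref{lem:classical}. The scheme can be written as
\begin{equation}\label{eq:convex}
U_i^{n+1}=\alpha U_i^++\alpha U_i^-+(1-2\alpha)U_i^n ,
\end{equation}
and thus $U_i^{n+1}\in K_i$.
\end{proof}

\section{Convergence to an Entropy Solution}
\label{sec:Limit}
In this section we prove Theorem \ref{thm:existence} and Corollary \ref{cor:jump}. Constants may depend on $g$, $M$, $\sigma$, $S$ and the compact set under consideration, but not on $\Delta x$. We omit the index $n$ where possible.

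\subsection{Interior Convergence}
For given $S$, we set
\[
\mathcal G_{i+1/2}=G_S(V_{i+1/2}(1)),\qquad \hat\eta_{i+1/2}=\int_0^1\eta_{S'}(V_{i+1/2}(s))\dd s .
\]
By \eqref{eq:half}, \eqref{eq:wave} and \eqref{eq:convex}, the following four quantities are non-negative:
\begin{align*}
A_i^+&=G_S(U_i)-G_S(V_{i+1/2}(0))-\lambda\big(\eta_S(U_i^+)-\eta_S(U_i)\big),\\
A_i^-&=\mathcal G_{i-1/2}-G_S(U_i)-\lambda\big(\eta_S(U_i^-)-\eta_S(U_i)\big),\\
B_i&=G_S(V_{i+1/2}(0))-\mathcal G_{i+1/2}-g\delta_{i+1/2}\hat\eta_{i+1/2},\\
J_i&=\sigma^{-1}\big(\alpha\eta_S(U_i^+)+\alpha\eta_S(U_i^-)+(1-2\alpha)\eta_S(U_i)-\eta_S(U_i^{n+1})\big).
\end{align*}
Their sum $E_i$ satisfies
\begin{equation}\label{eq:balance}
\frac{\eta_S(U_i^{n+1})-\eta_S(U_i^n)}{\sigma}+\mathcal G_{i+1/2}-\mathcal G_{i-1/2}=-g\delta_{i+1/2}\hat\eta_{i+1/2}-E_i .
\end{equation}
All states lie in $K$ and $\sum_i|\delta_{i+1/2}|\le\TV(b)$. Summing \eqref{eq:balance} over the cells which meet a compact set therefore gives
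\begin{equation}\label{eq:dissipation}
\sum_{n,i}\Delta t\,E_i^n\le C,\qquad \sum_{n,i}\Delta t\,|U_i^{n,\pm}-U_i^n|^2\le C .
\end{equation}
For the second estimate we take $S=v^2/2$. Then uniform convexity and $\alpha<1/2$ yield $|U_i^\pm-U_i|^2\le CJ_i$.

The function $s\mapsto G_S(V_{i+1/2}(s))+g\delta_{i+1/2}\int_0^s\eta_{S'}(V_{i+1/2})\dd\tau$ is monotone with total variation $B_i$. Together with the Lipschitz continuity of $\eta_S$, this implies
\begin{multline}\label{eq:consistency}
\sup_s|G_S(V_{i+1/2}(s))-G_S(U_i)|+|\mathcal G_{i-1/2}-G_S(U_i)|+|U_i^{n+1}-U_i^n|\\
\le C\big(E_i+|U_i^+-U_i|+|U_i^--U_i|+|\delta_{i+1/2}|\big).
\end{multline}
We view both sides as piecewise constant functions of $(t,x)$. By \eqref{eq:dissipation}, the right-hand side is $O(\sqrt{\Delta x})$ in $L^1_{\mathrm{loc}}$. The left-hand side is bounded, so it tends to zero in $L^2_{\mathrm{loc}}$.

Let $\eta_\Delta$ interpolate the values $\eta_S(U_i^n)$ linearly in $t$, and let $\mathcal G_\Delta$ interpolate the values $\mathcal G^n_{i+1/2}$ linearly in $x$. Then $\eta_\Delta-\eta_S(U_\Delta)$ and $\mathcal G_\Delta-G_S(U_\Delta)$ tend to zero in $L^2_{\mathrm{loc}}$. On each cell, \eqref{eq:balance} reads
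\begin{equation}\label{eq:distribution}
\partial_t\eta_\Delta+\partial_x\mathcal G_\Delta=-\frac{g\delta_{i+1/2}\hat\eta_{i+1/2}+E_i}{\Delta x},
\end{equation}
and the right-hand side is bounded in $L^1_{\mathrm{loc}}$. By Lemma \ref{lem:Murat}, the sequence $\partial_t\eta_S(U_\Delta)+\partial_xG_S(U_\Delta)$ is relatively compact in $H^{-1}_{\mathrm{loc}}$. Every $C^2$ function is a difference of convex $C^2$ functions on $[-2M,2M]$, so Theorem \ref{thm:LPS} applies. Along a subsequence, $U_\Delta\to U$ a.e., and $U$ satisfies \eqref{eq:bound}.

Next we construct $\nu$. For $t\in[t_n,t_{n+1})$ and $x\in(x_i,x_{i+1}]$, let $\nu^\Delta_{t,x}$ be the Dirac mass at $(\delta_{i+1/2},V^n_{i+1/2})\in\mathcal W$. Since $\mathcal W$ is compact, a further subsequence converges to a Young measure $\nu_{t,x}$ with respect to $\mathrm dt\otimes(\mathrm dx+|Db|)$.

For every fixed $x$ we have $\delta_{i+1/2}\to[b](x)$, which gives the first part of (E1). By \eqref{eq:consistency} for $S=1,v,v^2/2$ and by \eqref{eq:homeo}, $\sup_s|V_{i+1/2}(s)-U_i|$ tends to zero locally in Lebesgue measure. This gives the second part.

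To prove (E2), we test \eqref{eq:distribution} with $\varphi\ge0$ and drop $E_i$. Because $\delta_{i+1/2}=Db((x_i,x_{i+1}])$, the contribution of $g\delta_{i+1/2}\hat\eta_{i+1/2}$ equals
\[
g\iint\varphi\,\Big\langle\nu^\Delta_{t,x},\int_0^1\eta_{S'}(V(s))\dd s\Big\rangle\dd t\,Db(\mathrm dx)+O(\Delta x).
\]
The inner integral is a continuous function on $\mathcal W$, and the initial cell means converge a.e. Hence we can pass to the limit.

For $S=v^2/2$, the quantity $\hat\eta_{i+1/2}$ is the discharge $q_{i+1/2}$ of the wave. We add $gb(x_i)$ times the discrete mass balance to \eqref{eq:balance}. This gives a conservative inequality with density $\eta(U_i)+gb(x_i)h_i$ and flux $\mathcal G_{i+1/2}+gb(x_{i+1})q_{i+1/2}$. Its limit is \eqref{eq:energy}.

\subsection{Convergence at the Steps}
\label{sec:StepLimit}
Let $0\le\psi\in C_c^1(0,\infty)$ and $\Gamma(x)=\int\psi\,G_S(U(t,x))\dd t$. By (E2), we have $\Gamma'\le C_\psi(\mathrm dx+|Db|)$. Hence $\Gamma$ has locally bounded variation, and the limits $\Gamma(x\pm)$ exist at every $x$. They are linear in $\psi$ and bounded by $C\|\psi\|_{L^1}$. They define the weak traces $\overline{G_S}(\cdot,x\pm)\in L^\infty(0,\infty)$.

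The discrete counterpart of $\Gamma$ is $\Gamma_{i+1/2}=\sum_n\Delta t\,\psi(t_n)\mathcal G^n_{i+1/2}$. Summation by parts in \eqref{eq:balance} gives
\[
\Gamma_{j+1/2}-\Gamma_{j-1/2}\le C_\psi\big(\Delta x+|\delta_{j+1/2}|\big).
\]
Fix $r>0$ and $x$, and let $i$ be the index with $x\in(x_i,x_{i+1}]$. We sum this inequality from $i+1$ to $j$ and average over all $j$ with $x\le x_j<x+r$. Since the numerical fluxes converge to $G_S(U)$ in $L^1_{\mathrm{loc}}$, we obtain
\[
\int\psi\,\langle\nu^\Delta_{t,x},G_S(V(1))\rangle\dd t\ge\frac1r\int_x^{x+r}\Gamma(y)\dd y-C_\psi\big(r+|Db|((x,x+2r])\big)-o(1).
\]
The error $o(1)$ is bounded and tends to zero for each $x$. We integrate with respect to $|Db|$ over a bounded Borel set. Then we let $\Delta x\to0$ and afterwards $r\to0$. The interval $(x,x+2r]$ does not contain $x$, so its measure tends to zero, and
\[
\int\psi\,\langle\nu_{t,x},G_S(V(1))\rangle\dd t\ge\Gamma(x+)\qquad\text{for $|Db|$-a.e. }x .
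\]
Using countable dense sets of $\psi$ and $S$, we get the second inequality in (E3).

For the first one we start from
\[
G_S(V_{i+1/2}(0))\le\mathcal G_{i-1/2}-\frac{\eta_S(U_i^{n+1})-\eta_S(U_i^n)}{\sigma},
\]
which follows from $A_i^\pm,J_i\ge0$, and sum to the left. Only the measure of $(x-2r,x)$ appears, and we conclude in the same way. Theorem \ref{thm:existence} is proved.

\begin{proof}[Proof of Corollary \ref{cor:jump}]
The first two relations follow from (E3) and \eqref{eq:wave3}. Along a wave we have $0\le h\le\sqrt{2P/g}$ and $P'=-g\delta h$. Therefore
\[
P(V(1))\le P(V(0))\le\Big(\sqrt{P(V(1))}+\delta\sqrt{g/2}\Big)^2 .
\]
The right-hand side is concave in $P(V(1))$. Jensen's inequality and (E3) with $S=\pm v$ give the last relation.
\end{proof}

\section{Bernoulli's Law}
\label{sec:Bernoulli}
We prove Theorem \ref{thm:Bernoulli} in two steps. The entropy flux inequalities first bound the incoming Riemann invariants of all waves in the support of $\nu$. Under these bounds, the momentum flux at one end of the wave cannot exceed its mean value. So it is constant, and this determines the wave.

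We write $\llbracket a_1,a_2\rrbracket$ for the state with $(\omega_1,\omega_2)=(a_1,a_2)$. Note that $4\lambda_1=3\omega_1+\omega_2$ and $4\lambda_2=\omega_1+3\omega_2$. A direct computation gives
\begin{equation}\label{eq:curves}
\begin{aligned}
&\mathrm dq=\lambda_1\dd h,&&\mathrm dP=\lambda_1^2\dd h,&&\mathrm de=-\sqrt{g/h}\dd q&&\text{if $\omega_2$ is constant},\\
&\mathrm dq=\lambda_2\dd h,&&\mathrm dP=\lambda_2^2\dd h,&&\mathrm de=\sqrt{g/h}\dd q&&\text{if $\omega_1$ is constant}.
\end{aligned}
\end{equation}
In particular, $P$ is strictly increasing in $\omega_2$ and strictly decreasing in $\omega_1$. For $a>0$, the critical states $\llbracket-a/3,a\rrbracket$ and $\llbracket-a,a/3\rrbracket$ have momentum flux $a^4/(54g)$, and
\begin{equation}\label{eq:qmax}
\omega_2\le a\ \Rightarrow\ q\le\frac{a^3}{27g},\qquad\quad\omega_1\ge-a\ \Rightarrow\ q\ge-\frac{a^3}{27g}.
\end{equation}
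For $e\ge e_c(q)$, let $\mathcal P(q,e)$ be the momentum flux on the subcritical branch. Its derivatives are given by \eqref{eq:dP}.

\begin{lemma}\label{lem:order}
Let $U\neq U'$ be wet states with $P(U)\ge P(U')$.
\begin{enumerate}[label=(\roman*)]
\item If $\omega_2(U)\le\omega_2(U')$ and $\lambda_1(U')\le0\le\lambda_2(U)$, then $\lambda_1(U)<0$ and $q(U)<q(U')$.
\item If $\omega_1(U)\ge\omega_1(U')$ and $\lambda_1(U)\le0\le\lambda_2(U')$, then $\lambda_2(U)>0$ and $q(U)>q(U')$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the monotonicity of $P$ forces $\omega_1(U)<\omega_1(U')$, and so $\lambda_1(U)<0$. We move from $U$ to $U'$ by increasing first $\omega_2$ and then $\omega_1$. We have $\lambda_2\ge0$ on the first part and $\lambda_1<0$ inside the second part. By \eqref{eq:curves}, $q$ increases. Part (ii) follows by reflection.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:Bernoulli}. By \eqref{eq:traces} and \eqref{eq:wave3}, the states $U_\pm$ have the same discharge $\bar q$, and
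\begin{equation}\label{eq:meanP}
\langle\nu,P(V(0))\rangle=P(U_-)\ge P(U_+)=\langle\nu,P(V(1))\rangle,\qquad \bar q\,\big(e(U_-)-e(U_+)-g\delta\big)\ge0 .
\end{equation}

\begin{lemma}\label{lem:incoming}
For $\nu$-a.e. wave we have $\omega_2(V(0))\le W$ and $\omega_1(V(1))\ge-Z$.
\end{lemma}
\begin{proof}
Since $U_\pm$ are subcritical, $Z^4<54gP(U_+)\le54gP(U_-)<(3W)^4$ and $54gP(U_+)<(3Z)^4$. Hence $Z\le3W$, and under either assumption (a) or (b) also $W\le3Z$. Let
\[
W^*=\max\big(W,\operatorname{ess\,sup}\omega_2(V(0))\big),\qquad Z^*=\max\big(Z,\operatorname{ess\,sup}(-\omega_1(V(1)))\big).
\]
We claim that $W^*\le\max(W,Z^*/3)$. Otherwise choose $a$ strictly between these two numbers, and put $S=(v-a)_+^2$.

Consider a wave with $\omega_2(V(0))>a$. If $u\le-a$ at $s=0$, then $gh>a^2$ there, and $q<-a^3/g<-(Z^*)^3/(27g)$. By \eqref{eq:qmax} applied to $V(1)$, this happens only on a $\nu$-null set. So $u>-a$ at $s=0$, and $G_S(V(0))>0$. For all other waves, $G_S(V(0))=0$. Thus $\langle\nu,G_S(V(0))\rangle>0=G_S(U_-)$, which contradicts \eqref{eq:traces}.

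In the same way, $Z^*\le\max(Z,W^*/3)$. The two estimates give $W^*=W$ and $Z^*=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bernoulli}]
We only consider waves which satisfy the bounds of Lemma \ref{lem:incoming}, and we denote their discharge by $q$. By \eqref{eq:meanP}, one of the following two cases occurs, and under (a) it is the first.

\emph{Case 1: $\bar q\ge0$ and $e(U_-)\ge e(U_+)+g\delta$.} We show that $P(V(0))\ge P(U_-)$ implies $V(0)=U_-$.

Let $P(V(0))\ge P(U_-)$. If $q\ge0$, Lemma \ref{lem:order}(i) shows that either $V(0)=U_-$, or $V(0)$ is subcritical and $q<\bar q$. The wave then stays on the subcritical branch by Lemma \ref{lem:waves}. So for either sign of $q$ we have $q\le\bar q$ and $\lambda_1(V(1))\le0$.

Let $\tilde U(q)$ be the state with $\omega_1=-Z$, $\lambda_2\ge0$ and discharge $q$. It exists by \eqref{eq:qmax}, it lies on the subcritical branch, and $\tilde U(\bar q)=U_+$. Lemma \ref{lem:order}(ii) gives $P(V(1))\le P(\tilde U(q))$.

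Define $\mathcal E(s)$ by $\mathcal P(q,\mathcal E(s))=P(V(s))$. The subcritical branch has the larger depth, so \eqref{eq:dP} and \eqref{eq:wave3} give $\mathcal E(0)\le\mathcal E(1)+g\delta$. Therefore
\[
P(V(0))\le p(q):=\mathcal P\big(q,e(\tilde U(q))+g\delta\big).
\]
Let $\tilde h$ be the depth of $\tilde U(q)$, and let $\hat h\ge\tilde h$ and $\hat u$ belong to the state which defines $p(q)$. By \eqref{eq:dP} and \eqref{eq:curves},
\[
p'(q)=\hat u+\hat h\sqrt{g/\tilde h}\ge\hat u+\sqrt{g\hat h}>0\qquad\text{for }-Z^3/(27g)<q<\bar q .
\]
Moreover, $p(\bar q)\le P(U_-)$ in the present case. We conclude that $q=\bar q$, and hence $V(0)=U_-$.

It follows that $P(V(0))<P(U_-)$ unless $V(0)=U_-$. By \eqref{eq:meanP}, $V(0)=U_-$ holds $\nu$-a.e. There is only one such wave, and it lies on the subcritical branch. Its end state has the same flux as $U_+$, so it equals $U_+$.

\emph{Case 2: $\bar q\le0$, $e(U_-)\le e(U_+)+g\delta$, and (b) holds.} We show that $P(V(1))\ge P(U_+)$ implies $V(1)=U_+$. The proof then ends as in Case 1.

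Let $P(V(1))\ge P(U_+)$. If $q\le0$, Lemma \ref{lem:order}(ii) shows that $V(1)$ is subcritical and that $q>\bar q$ unless $V(1)=U_+$. If $q>0$, then $P(V(0))\ge P(V(1))>W^4/(54g)$, and Lemma \ref{lem:order}(i) with $U'=\llbracket-W/3,W\rrbracket$ shows that $V(0)$ is subcritical. In both situations $q\ge\bar q$, and the wave is wet and lies on the subcritical branch.

Let $\tilde h(q)$ and $\varepsilon(q)$ now be the depth and the head of the state with $\omega_2=W$, $\lambda_1\le0$ and discharge $q$. For $\bar q\le q\le W^3/(27g)$ this state lies on the subcritical branch. We have $\varepsilon(\bar q)=e(U_-)$ and $\varepsilon'=-\sqrt{g/\tilde h}$. Lemma \ref{lem:order}(i) gives $e(V(0))\le\varepsilon(q)$, and so
\begin{equation}\label{eq:head}
e(V(1))\le\varepsilon(q)-g\delta .
\end{equation}
Suppose that $\bar q<q\le0$. Then \eqref{eq:head} gives $e(V(1))<e(U_+)$. Since $\mathcal P$ increases in $|q|$ and in $e$, we obtain $P(V(1))<P(U_+)$, a contradiction.

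It remains to exclude $q>0$. For $y\ge0$ the function $\varepsilon(y)-g\delta-e_c(y)$ is decreasing. It is non-negative at $y=q$ by \eqref{eq:head}, and it vanishes at some $q_c\in[q,W^3/(27g)]$. On $[0,q_c]$ we define
\[
f(y)=\mathcal P\big(y,\varepsilon(y)-g\delta\big),
\]
and we denote the corresponding depth by $\check h(y)\le\tilde h(y)$. Both $h=\check h$ and $h=\tilde h$ satisfy
\[
-h'=\frac{\sqrt{g/\tilde h}+y/h^2}{g-y^2/h^3}.
\]
For fixed $\tilde h$, the right-hand side is positive and decreasing in $h>h_c(y)$. Hence $\check h$ and $\check h/\tilde h$ are non-increasing, and
\[
f'(y)=\frac{y}{\check h}-\sqrt{g\check h}\,\sqrt{\check h/\tilde h}
\]
is increasing. So $f$ is convex. At the end points we have
\[
f(0)\le\mathcal P(0,e(U_+))\le P(U_+),\qquad f(q_c)=P_c(q_c)\le\frac{W^4}{54g}<P(U_+).
\]
Together with \eqref{eq:head}, this gives $P(V(1))\le f(q)<P(U_+)$, again a contradiction.
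\end{proof}

\section{Extensions and Outlook}
\label{sec:Outlook}
\subsection{Bottoms with infinite total variation}
Periodic steps and infinite staircases can be treated on every finite time interval.

\begin{proposition}
Let $L=\sup_x|Db|([x,x+1])<\infty$, and let $|u^0|+2\sqrt{gh^0}$ be bounded. Then there is an entropy solution on $(0,T)\times\R$ for every $T>0$.
\end{proposition}
\begin{proof}
Choose $M$ so large that it bounds the data and $M^2\ge4gL(10MT+5)$. Take $\sigma=1/(5M)$ and $\Delta x\le1$, and replace $\TV(b)$ by $L$ in the definition of $\mathcal W$. Up to time $T$, the numerical domain of dependence of a cell or an interface lies in an interval of length at most $10MT+4$. The variation of $b$ on this interval is at most $M^2/(4g)$. We repeat the proof of Theorem \ref{thm:bound} in this domain, with the sums in $W_i$ and $Z_i$ restricted to the interval. It follows that all states lie in $K$. The arguments of Section \ref{sec:Limit} are local and apply without change.
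\end{proof}

\subsection{Outlook}
We have not shown that $\nu_{t,x}$ is a Dirac mass at every step. Theorem \ref{thm:Bernoulli} assumes that traces exist, and it leaves out critical and supercritical traces as well as some very high steps. In the resonant regime, a scheme could switch rapidly between different Riemann solutions, and it would be interesting to know whether this can produce a proper average in the limit. Uniqueness cannot be expected without a further selection rule, because it already fails for the Riemann problem \cite{LT07,LT11}. Another question is whether the bound \eqref{eq:bound} has a counterpart in which the total variation of $b$ is replaced by a weaker norm.

\section{Appendix}
\label{sec:Appendix}
We state the two compactness results used in Section \ref{sec:Limit}. In both, $\Omega\subset\R^2$ is open.

\begin{lemma}[Murat \cite{Murat}, Tartar \cite{Tartar}]\label{lem:Murat}
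Let a sequence of distributions be bounded in $W^{-1,\infty}_{\mathrm{loc}}(\Omega)$. Assume that it is the sum of a relatively compact sequence in $H^{-1}_{\mathrm{loc}}(\Omega)$ and a locally bounded sequence of measures. Then it is relatively compact in $H^{-1}_{\mathrm{loc}}(\Omega)$.
\end{lemma}

\begin{theorem}[Lions, Perthame and Souganidis \cite{LPS}, case $\gamma=2$]\label{thm:LPS}
Let $U_k\colon\Omega\to K$ be measurable. Assume that $\partial_t\eta_S(U_k)+\partial_xG_S(U_k)$ is relatively compact in $H^{-1}_{\mathrm{loc}}(\Omega)$ for every $S\in C^2(\R)$. Then a subsequence of $U_k=(h_k,q_k)$ converges a.e. in $\Omega$.
\end{theorem}

\end{document}
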